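\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Poi}{\mathrm{Poi}}
\allowdisplaybreaks

\title{Recovering a Random Hypergraph from its Graph Projection\\ up to the Shannon Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $m$ independent random hyperedges on $n$ vertices. For each pair of vertices, the number of hyperedges containing the pair is observed through a channel. This covers the graph projection, the weighted projection and their noisy versions. For $m=n^{2+o(1)}$ hyperedges of arbitrary, possibly unequal, sizes $n^{o(1)}$ and for every channel, we determine the mutual information between the hypergraph and the observations, up to a vanishing fraction of the entropy of the hypergraph. It equals Shannon's counting bound, as if the projection were an optimal code. We deduce all-or-nothing transitions with sharp constants. We also find the sharp threshold for recovering the cliques of a random intersection graph for all clique sizes between $c\log n$ and $n^{1-c}$, which answers a question of Bresler, Guo, Polyanskiy and Yao in this range. At edge density $1/2$ the threshold size is $2\ln n$, strictly below the clique number $2\log_2 n$ of $G(n,1/2)$.
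\end{abstract}

\section{Introduction}

The links of a network often come from groups: two people are linked because they share a project, a paper or a club. Overlapping community detection tries to find the groups from the links. The groups form a hypergraph and the links form its \emph{projection}. The basic question is how many groups can be superimposed before the projection stops determining them.

For random hypergraphs with a fixed hyperedge size $d$, this question was raised by Bresler, Guo and Polyanskiy~\cite{BGP}. Bresler, Guo, Polyanskiy and Yao~\cite{BGPY} proved that partial recovery has an all-or-nothing transition at $n^{2d/(d+1)+o(1)}$ hyperedges. They proposed three further problems: hyperedges of unequal sizes, random intersection graphs, and noisy projections. For fixed sizes, Gong, Li and Xu~\cite{GLX} found the threshold exponents under noise, and Morgan and Guo~\cite{MG} gave a sufficient condition for unequal sizes. In all of these works, partial recovery is achieved by listing cliques.

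Less is known when the size grows, as it does in dense random intersection graphs~\cite{KSS}. Recovery is possible in sparse regimes~\cite{BT}, and in certain regimes with fewer hyperedges than vertices~\cite{NRS,CSTZ}. At constant edge density, G\"obel, Ruff and Schiller~\cite{GRS} gave conditions for identifiability when $d\geq n^{\varepsilon}$, and an efficient algorithm when $d\gg\sqrt{n\log n}$. None of these results locates the statistical threshold.

There is an obvious candidate for it. The observations cannot determine a hypergraph whose entropy exceeds the sum of the information carried by the individual pairs. This counting bound is used in \cite[Section 2.4]{BGPY} to prove a weak impossibility result. We show that the bound is attained when the hyperedges have growing, subpolynomial size, for every noise model and every mixture of sizes. The resulting threshold can lie well inside the range where an Erd\H{o}s--R\'enyi graph of the same density has superpolynomially many cliques as large as the hyperedges.

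Here is the model. Let $X\in\{0,1\}^{n\times m}$ have independent entries $X_{vj}\sim\mathrm{Ber}(p_j)$. Hyperedge $j$ is $S_j=\{v:X_{vj}=1\}$, with mean size $d_j=np_j$. The pair $uv$ has multiplicity $A_{uv}=\sum_jX_{uj}X_{vj}$, with mean $\lambda=\sum_jp_j^2$. We observe
\[
Y_{uv}\sim W(\cdot\,|\,A_{uv}),\qquad\text{independently for } u<v,
\]
where $W$ is a known channel. The projection is $Y_{uv}=\ind{A_{uv}\geq1}$, and the weighted projection is $Y_{uv}=A_{uv}$. When all $d_j$ are equal, the projection is the random intersection graph.

\subsection{Main results}

Let $Z_j=X_{1j}X_{2j}$. For $T\subset[m]$, define
\[
R(T)=\sum_{j\in T}d_j\log n,\qquad C(T)=\binom n2 I(Z_T;Y_{12}\,|\,Z_{T^c}),\qquad F(T)=R(T^c)+C(T),
\]
and let $R=R([m])$ and $C=C([m])$. The first two theorems assume that
\begin{equation}\tag{$*$}\label{star}
1\leq \min_j d_j\leq\max_j d_j\leq n^{o(1)}\qquad\text{and}\qquad m=n^{2+o(1)}.
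\end{equation}
Then $H(X)=(1+o(1))R$. The scale $m=n^{2+o(1)}$ is the one approached by the threshold of~\cite{BGPY} as $d\to\infty$.

\begin{theorem}[Mutual Information]\label{thm:mi}
Suppose \eqref{star} holds. For every sequence of channels $W=W_n$,
\[
I(X;Y)=\min_{T\subset[m]}F(T)+o(R).
\]
If all $d_j$ are equal, then $I(X;Y)=\min(R,C)+o(R)$.
\end{theorem}

The minimizing set consists of the hyperedges that are lost. We call $T$ \emph{hidden} if no estimator has nonvanishing overlap with the hyperedges in $T$. The \emph{partial recovery loss} is the optimal number of incorrect vertex--hyperedge incidences, divided by the number of true ones. See Section~\ref{sec:criteria} for the definitions.

\begin{theorem}[All-or-Nothing]\label{thm:aon}
Suppose \eqref{star} holds and $T$ minimizes $F$. Then $H((S_j)_{j\notin T}\,|\,Y)=o(R)$. Suppose also that $\min_jd_j\to\infty$ and that, for a constant $\varepsilon>0$,
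\[
F(T')\geq F(T)+\varepsilon R(T\setminus T')\qquad\text{for all }T'\subset[m].
\]
Then $T$ is hidden.

In particular, suppose all $d_j$ equal $d\to\infty$. If $R\leq C$, then $H(X|Y)=o(H(X))$. If $R\geq(1+\varepsilon)C$, then the partial recovery loss is $1-o(1)$.
\end{theorem}

Small conditional entropy does not by itself give an estimator, because a graph could have two unrelated explanations. The next theorem excludes this when $\lambda$ is of constant order. Let $I_W(\lambda)$ be the mutual information across $W$ with input $\Poi(\lambda)$.

\begin{theorem}[Partial Recovery]\label{thm:log}
Fix a channel $W$ and constants $\gamma,\lambda>0$. Suppose all $d_j$ equal $d=(\gamma+o(1))\log n$ and $md^2/n^2\to\lambda$. If $\gamma I_W(\lambda)<2\lambda$, then the partial recovery loss is $1-o(1)$. If $\gamma I_W(\lambda)>2\lambda$ and $W(\cdot|a)\neq W(\cdot|0)$ for all $a\geq1$, then it is $o(1)$.
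\end{theorem}

For the projection $I_W(\lambda)=H_B(e^{-\lambda})$, and for the weighted projection $I_W(\lambda)=H(\Poi(\lambda))$. The theorem also covers projections whose edges are flipped with a fixed probability.

For the projection itself we can treat polynomial sizes as well. Define $\lambda^*$ and $m^*$ by
\[
\frac{H_B(e^{-\lambda^*})}{\lambda^*}=\frac{2\log(n/d)}{d},\qquad m^*=\frac{\lambda^*n^2}{d^2}.
\]
The function $H_B(e^{-\lambda})/\lambda$ decreases strictly from $\infty$ to $0$, so $\lambda^*$ is unique.

\begin{theorem}[Random Intersection Graphs]\label{thm:rig}
Fix $c,\alpha>0$. Suppose $Y$ is the projection, all $d_j$ equal $d\in[c\log n,n^{1-c}]$, and $m=(\alpha+o(1))m^*$. If $\alpha>1$, then the partial recovery loss is $1-o(1)$. If $\alpha<1$, then it is $o(1)$, and some estimator recovers all but $o(m)$ hyperedges exactly, in expectation. If $\alpha<1$ and $d/\log n\to\infty$, then some estimator recovers all hyperedges exactly with probability $1-o(1)$.
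\end{theorem}

At edge density $1/2$ we have $\lambda=H_B(e^{-\lambda})=\ln2$, so the threshold is $d=2\ln n$. The clique number of $G(n,1/2)$ is about $2.885\ln n$.

We prove Theorems~\ref{thm:mi} and~\ref{thm:aon} in Section~\ref{sec:overview}, with one estimate deferred to Appendix~\ref{app:row}. Theorems~\ref{thm:log} and~\ref{thm:rig} are proved in Appendices~\ref{app:log} and~\ref{app:rig}. The results are information-theoretic, and we do not claim efficient algorithms. Table~\ref{tab} compares them with earlier work.

\begin{table}[!ht]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
Size and observation & Previous work & New\\
\hline
$d$ fixed & exponents \cite{BGPY,GLX} & --\\
unequal sizes $n^{o(1)}$, any channel & -- & $I(X;Y)=\min_TF(T)+o(R)$\\
$d=\gamma\log n$, fixed channel & -- & threshold $\gamma I_W(\lambda)=2\lambda$\\
$\log n\ll d\leq n^{1-c}$, projection & sufficient conditions \cite{NRS,GRS} & threshold $\lambda\sim\log(d/\log n)$\\
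\hline
\end{tabular}
\caption{Known and new results on recovery from pairwise observations.}\label{tab}
\end{table}

\subsection{Notation}

Logarithms are natural, $L=\log n$, and $H_B$ is the binary entropy. The \emph{row} of vertex $v$ is $x_v=\{j:X_{vj}=1\}$, so that $A_{uv}=|x_u\cap x_v|$. We write $X_{[k]}$ for the first $k$ rows and $Y_{[k]}$ for the observations on pairs inside $[k]$. Under \eqref{star}, we fix $b=n^{o(1)}$ such that
\[
b\geq L,\qquad \max_jd_j\leq b,\qquad 1/b\leq\lambda\leq b.
\]
Note that $\sum_jp_j=R/(nL)$ and $R\geq L\sum_jd_j^2/b\geq Ln^2/b^2$.

\subsection{Recovery criteria}\label{sec:criteria}

An estimator maps $Y$ to sets $\widehat S_1,\dots,\widehat S_m\subset[n]$. The labels of the hyperedges are not observed, so we compare up to a permutation $\sigma$ of $[m]$.

\begin{definition}
The \emph{partial recovery loss} is the minimum over estimators of
\[
\frac{\E\min_\sigma\sum_j|\widehat S_{\sigma(j)}\,\Delta\,S_j|}{\sum_jd_j}.
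\]
A set $T\subset[m]$ is \emph{hidden} if every estimator with $\E\sum_j|\widehat S_j|=O(\sum_jd_j)$ satisfies
\[
\E\max_\sigma\sum_{j\in T}|\widehat S_{\sigma(j)}\cap S_j|=o\Big(\sum_{j\in[m]}d_j\Big).
\]
\end{definition}

Empty sets achieve loss $1$, so an optimal estimator has $\E\sum_j|\widehat S_j|\leq2\sum_jd_j$. Hence the loss is $1-o(1)$ whenever $[m]$ is hidden. Randomized estimators do not lower the loss.

\section{Overview of main ideas}\label{sec:overview}

We add the vertices one at a time. Meanwhile the observer receives side information, which is withdrawn at the rate that keeps the system at the counting bound. Three quantities change the conditional entropy along this path: the uncertainty of the new row, the withdrawn side information, and what the new observations reveal about the old rows. We bound each of them in terms of the fraction of incidences that are still unresolved. The three bounds cancel, so we never need to know this fraction.

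The argument borrows from the cavity scheme of Aizenman, Sims and Starr~\cite{ASS}, the Maxwell construction in coding theory~\cite{MMU}, and adaptive interpolation~\cite{BM}. We assume \eqref{star} in this section, except in Lemma~\ref{lem:hidden}.

\subsection{The counting bound}

The observations are independent given $X$. Hence, for every $T$,
\begin{equation}\label{eq:upper}
I(X;Y)\leq I((S_j)_{j\notin T};Y)+C(T)=F(T)-H((S_j)_{j\notin T}\,|\,Y)+o(R).
\end{equation}

A single pair is a multiple-access channel with independent inputs $Z_j$. Therefore $C(\cdot)$ is nondecreasing and submodular, with $C(\emptyset)=0$; see~\cite{TH}. Call $r\in\mathbb R_{\geq0}^m$ \emph{feasible} if $\sum_{j\in T}r_j\leq C(T)$ for all $T$. For a linear order $\prec$ on $[m]$, let
\[
g_j^\prec=I(Z_j;Y_{12}\,|\,(Z_i)_{i\prec j}).
\]
The vectors $\binom n2g^\prec$ are the greedy vertices of the polymatroid of feasible vectors. We use two facts due to Edmonds.

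\begin{lemma}[\cite{Edm}]\label{lem:edmonds}
(a) For $\bar r\in\mathbb R^m_{\geq0}$, the maximum of $\sum_jr_j$ over feasible $r\leq\bar r$ equals $\min_T\{\sum_{j\notin T}\bar r_j+C(T)\}$.
(b) Every feasible vector is coordinatewise at most a convex combination of the vectors $\binom n2g^\prec$.
\end{lemma}

\subsection{Shortlists}

Let $\xi_{vj}$ be independent and uniform on $[0,1]$. For $a\in[0,\infty]^m$, the \emph{shortlist} of hyperedge $j$ is
\[
\Xi^a_j=S_j\cup\{v:\xi_{vj}\leq p_je^{a_j}\}.
\]
It leaves about $a_j$ nats of uncertainty per incidence, and it reveals nothing if $a_j=\infty$. If $a'\leq a$, then $(X,Y)\to\Xi^{a'}\to\Xi^a$ is a Markov chain. Thus $I(X;Y|\Xi^a)=I(X;Y)-I(\Xi^a;Y)$ is nondecreasing in $a$. Our lower bounds all come from the following result.

\begin{theorem}\label{thm:shortlist}
Suppose $h\in[0,L]^m$ and $(d_jh_j)_j$ is feasible. Fix $\delta_0>0$ and suppose $a_j\geq h_j+\delta_0L$ for all $j$. Then $I(X;Y|\Xi^a)\geq\sum_jd_jh_j-o(R)$.
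\end{theorem}

Let $\cD(k,a)$ consist of $Y_{[k]}$ and the sets $\Xi^a_j\cap[k]$. With $\psi(z)=-(1-z)\log(1-z)$, define
\[
G(k,a)=H(X_{[k]}\,|\,\cD(k,a)),\qquad t_j(k,a)=\frac1{p_j}\E\,\psi\big(\Pr[X_{1j}=1\,|\,\cD(k,a)]\big).
\]
The function $\psi$ is concave, and $z(1-z)\leq\psi(z)\leq z$. So $t_j\in[0,1]$, and by Jensen's inequality $t_j$ is nonincreasing in $k$ and nondecreasing in $a$. It measures the fraction of $S_j$ that is unresolved.

\begin{lemma}\label{lem:t}
Suppose $a_j\geq 0$ and $p_je^{a_j}<1$. Then
\begin{enumerate}
\item[(a)] $\partial G(k,a)/\partial a_j=kp_jt_j(k,a)$;
\item[(b)] $H(X_{1j}\,|\,\cD(k,a))\leq p_j\big(a_jt_j(k,a)+\log L+4\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi=\Pr[X_{1j}=1|\cD(k,a)]$. It vanishes unless $1\in\Xi_j^a$.

For (a), vary $q=p_je^{a_j}$ for the entry $(1,j)$ only. By the chain rule, $G$ is $H(X_{1j}|\cD(k,a))$ plus a term that does not depend on $q$. Let $\rho$ be the posterior probability of $X_{1j}=1$ without this entry of the shortlist, and let $\pi_0=\rho/(\rho+(1-\rho)q)$. Then
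\[
H(X_{1j}|\cD(k,a))=\E[(\rho+(1-\rho)q)H_B(\pi_0)].
\]
Applying $q\,\partial_q$ gives $-\E[(1-\rho)q\log(1-\pi_0)]=\E\psi(\pi)$. Now sum over the $k$ vertices.

For (b), we have $\pi\log(1/\pi)\leq\pi\log L$ if $\pi\geq1/L$. If $\pi<1/L$, then since $a_j\leq L$,
\[
\pi\log(1/\pi)\leq a_j\pi+e^{-a_j}\leq a_j\psi(\pi)+\pi+e^{-a_j}.
\]
Hence $H_B(\pi)\leq a_j\psi(\pi)+\pi(\log L+2)+e^{-a_j}\ind{1\in\Xi_j^a}$. Take expectations, using $\Pr[1\in\Xi^a_j]\leq2p_je^{a_j}$.
\end{proof}

\subsection{The information carried by a new vertex}

Let $u=k+1$ and $Y_u=(Y_{wu})_{w\leq k}$. The chain rule gives
\begin{equation}\label{eq:cavity}
G(k+1,a)-G(k,a)=H(x_u\,|\,\cD(k+1,a))-I(X_{[k]};Y_u\,|\,\cD(k,a),x_u).
\end{equation}
The key estimate says that every unresolved incidence receives its full share of the information in $Y_u$.

\begin{theorem}\label{thm:row}
Suppose $h\in[0,L]^m$ and $(d_jh_j)_j$ is feasible. Fix $\varepsilon,\delta>0$. Uniformly over $1\leq k<n$ and $a\in[\varepsilon L,(1-\delta)L]^m$,
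\[
I(X_{[k]};Y_u\,|\,\cD(k,a),x_u)\geq\frac{2k}{n}\sum_jp_jh_j\,t_j(k,a-\varepsilon L\mathbf 1)-o(R/n).
\]
\end{theorem}

The proof is in Appendix~\ref{app:row}. The posterior law of $S_j$ may be very complicated, and we assume nothing about it. We split $S_j$ into a part with a short description and a part that an independent posterior sample is unlikely to meet. A likelihood ratio test extracts the full information from the second part. A shorter shortlist can reveal much only about the second part, which is therefore at least a $t_j$ fraction of $S_j$ on average.

\begin{proof}[Proof of Theorem~\ref{thm:shortlist}]
Fix $0<\delta<\min(\delta_0/2,1/10)$ and let $\varepsilon=\delta^2$. Consider the paths
\[
a_j(k,s)=(1-4\delta)\frac kn h_j+sL,\qquad s\in[\delta,2\delta].
\]
Let $G_s(k)=G(k,a(k,s))$, $\tau=k/n$ and $t_j^\pm=t_j(k,a(k,s\pm\varepsilon))$. We pass from $G_s(k)$ to $G_s(k+1)$ by first adding a vertex and then increasing $a$. By \eqref{eq:cavity}, Lemma~\ref{lem:t}(b), Theorem~\ref{thm:row} and the monotonicity of $t_j$, the first step increases $G$ by at most
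\[
\sum_jp_j\big(\tau h_jt_j^++2\delta L-2\tau h_jt_j^-\big)+o(R/n).
\]
By Lemma~\ref{lem:t}(a), the second step increases $G$ by at most $\sum_jp_j\tau h_jt_j^++o(R/n)$. Therefore
\[
G_s(k+1)-G_s(k)\leq L\sum_jp_j\big(2(t_j^+-t_j^-)+2\delta\big)+o(R/n).
\]
The function $s\mapsto t_j(k,a(k,s))$ is monotone with values in $[0,1]$. So the average of $t_j^+-t_j^-$ over $s\in[\delta,2\delta]$ is at most $2\varepsilon/\delta=2\delta$. Also $G_s(1)=O(R/n)$. Summing over $k$, we find an $s$ with $G_s(n)\leq(6\delta+o(1))R$.

Let $a'=a(n,s)$, so that $a'\leq a$. Since $\Pr[X_{vj}=1\,|\,v\in\Xi_j^{a'}]\leq e^{-a_j'}$, we have $H(X|\Xi^{a'})\geq\sum_jd_ja_j'$. Hence
\[
I(X;Y|\Xi^a)\geq H(X|\Xi^{a'})-G_s(n)\geq\sum_jd_jh_j-(10\delta+o(1))R.
\]
Since $\delta$ is arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mi}]
The upper bound is \eqref{eq:upper}. Lemma~\ref{lem:edmonds}(a) gives a feasible $(d_jh_j)_j$ with $h_j\leq L$ and sum $\min_TF(T)$. Apply Theorem~\ref{thm:shortlist} with all $a_j=\infty$. If the $d_j$ are equal, then $C(T)$ is a concave function of $|T|$, so
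\begin{equation}\label{eq:equal}
F(T)\geq\Big(1-\frac{|T|}m\Big)R+\frac{|T|}mC.
\end{equation}
Thus the minimum is $\min(R,C)$.
\end{proof}

\subsection{Impossibility of partial recovery}

Above the threshold $I(X;Y)$ is typically still of order $R$, so Fano's inequality cannot show that nothing is recovered. This obstacle is pointed out in~\cite{BGPY}. We show instead that $Y$ is almost independent of the shortlists.

\begin{lemma}\label{lem:hidden}
Suppose $\max_jp_j\leq q<1$. Let $\Xi=\Xi^a$, where $p_je^{a_j}=q$ for $j\in T$ and $a_j=\infty$ otherwise. Every estimator satisfies
\[
\log\frac1q\cdot\E\max_\sigma\sum_{j\in T}|\widehat S_{\sigma(j)}\cap S_j|\leq I(\Xi;Y)+\log m!+\E\sum_j|\widehat S_j|+\sum_jd_j.
\]
\end{lemma}

\begin{proof}
Let $O_j=\widehat S_{\sigma(j)}\cap S_j$ for $j\in T$, where $\sigma$ attains the maximum. Then $H(O|Y)\leq\log m!+\E\sum_j|\widehat S_j|$. Compare the law of $\Xi_j$ given $X$ with the law of the union of $O_j$ and a $q$-random set. Their relative entropy is $|S_j\setminus O_j|\log(1/q)$. Hence
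\[
I(X;\Xi)-I(\Xi;Y)=I(X;\Xi|Y)\leq H(O|Y)+\log\frac1q\sum_{j\in T}(d_j-\E|O_j|).
\]
On the other hand $\Pr[v\in\Xi_j]\leq2q$ for $j\in T$, so $I(X;\Xi)\geq\sum_{j\in T}d_j\log\frac1{2q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aon}]
The first statement follows from \eqref{eq:upper} and Theorem~\ref{thm:mi}. For the second, we may assume $\varepsilon\leq1$. Apply Lemma~\ref{lem:edmonds}(a) with the constraints $h_j\leq(1-\varepsilon)L$ on $T$ and $h_j\leq L$ elsewhere. It gives a feasible $(d_jh_j)_j$ with sum
\[
\min_{T'}\{F(T')-\varepsilon R(T\setminus T')\}=F(T).
\]
Let $\Xi$ be as in Lemma~\ref{lem:hidden} with $q=n^{-\varepsilon/4}$. Then $a_j\geq h_j+\varepsilon L/2$ for large $n$. Theorem~\ref{thm:shortlist} and \eqref{eq:upper} give $I(\Xi;Y)=I(X;Y)-I(X;Y|\Xi)=o(R)$. Also $\log m!=O(mL)=o(R)$. By Lemma~\ref{lem:hidden}, $T$ is hidden. The case of equal sizes follows from \eqref{eq:equal}, with $T=\emptyset$ or $T=[m]$.
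\end{proof}

\subsection{From small entropy to recovery}

As in~\cite{BGPY}, we compare $X$ with a sample $X'$ from the posterior. Suppose that their hyperedges were unrelated. Delete a small fraction $\delta$ of the last row $x_n$. To the hyperedges of $X'$ this deletion looks like mild noise, so $x_n'$ could still be decoded from what remains and the earlier rows. But Theorem~\ref{thm:mi} implies that $x_n'$ has nearly full entropy given those rows, while what remains has only a $1-\delta$ fraction of that entropy. Appendix~\ref{app:log} turns this contradiction into a matching between the hyperedges of $X$ and those of $X'$.

\section{Future directions}

\begin{enumerate}
\item Does Theorem~\ref{thm:mi} hold for polynomial sizes, with $\log(n/d_j)$ in place of $\log n$? The weighted projection is the first case to consider.
\item For equal sizes, does $R\leq(1-\varepsilon)C$ imply vanishing loss for every sequence of channels? We prove vanishing loss only in the settings of Theorems~\ref{thm:log} and~\ref{thm:rig}.
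\item At edge density $1/2$, how fast can the hyperedges be recovered when $2\ln n<d<2\log_2n$? Is quasipolynomial time enough?
\end{enumerate}

\appendix

\section{Proof of Theorem~\ref{thm:row}}\label{app:row}

In this appendix all hyperedges and shortlists are restricted to $[k]$. Write $\cD=\cD(k,a)$, $\Xi=\Xi^a$ and $B=b^{10}$. Fix an order $\prec$ and write $g_j=g_j^\prec$. Call $j$ \emph{early} if $\sum_{i\succ j}p_i^2\geq b^{-3}$, and \emph{late} otherwise. All estimates are uniform in $j,k,a,\prec$ and $W$.

We use Le Cam's inequality: a sum of independent $\mathrm{Ber}(z_i)$ variables is within total variation distance $\sum_iz_i^2+|\sum_iz_i-\beta|$ of $\Poi(\beta)$.

\subsection{A bounded likelihood ratio}

Fix $j$. Let $K=\sum_{i\prec j}Z_i$ and $\bar K=\sum_{i\succ j}Z_i$, with means $\alpha$ and $\beta$. For an integer $\kappa\geq0$ and $z\in\{0,1\}$, let $Q_z^\kappa$ be the output law of $W$ on input $\kappa+z+\bar K$. Let $\Pr_1$ and $\E_1$ refer to the law of $(K,Y_{12})$ given $Z_j=1$.

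\begin{lemma}\label{lem:test}
Suppose $j$ is early and $n$ is large. There is a function $r(\kappa,y)\in[1/B,B]$ such that
\[
\int r(\kappa,\cdot)\,dQ_0^\kappa\leq1+\frac2B\quad\text{for all }\kappa,\qquad\text{and}\qquad\E_1\log r\geq\frac{g_j}{p_j^2}-\frac1b.
\]
\end{lemma}

\begin{proof}
Let $Q^\kappa=p_j^2Q_1^\kappa+(1-p_j^2)Q_0^\kappa$ and $r_0(\kappa,\cdot)=dQ_1^\kappa/dQ^\kappa\leq p_j^{-2}$. Let $r$ be $r_0$ truncated to $[1/B,B]$. The first bound follows from $\int r_0\,dQ_0^\kappa\leq(1-p_j^2)^{-1}$. This also gives $Q_0^\kappa(r_0>B)\leq2/B$.

Replacing $\bar K$ by $\Poi(\beta)$ changes each $Q_z^\kappa$ by at most $1/n$ in total variation. The likelihood ratio of $1+\Poi(\beta)$ to $\Poi(\beta)$ has second moment $1+1/\beta\leq2b^3$. By Cauchy--Schwarz,
\[
Q_1^\kappa(r_0>B)\leq\sqrt{2b^3(2/B+1/n)}+1/n\leq3b^{-7/2}.
\]
The posterior probability of $Z_j=1$ given $(K,Y_{12})$ is $p_j^2r_0$. We use the inequality
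\[
D(\mathrm{Ber}(x)\,\|\,\mathrm{Ber}(y))\leq x\log\frac xy+y-x+\frac{(x-y)^2}{1-y}
\]
with $x=p_j^2r_0$ and $y=p_j^2$. Since $\log r_0\leq2L$, it gives
\[
\frac{g_j}{p_j^2}\leq\E_1\log r_0+2p_j^2\,\E_1r_0\leq\E_1\log r+(2L+2)\Pr\nolimits_1[r_0>B]+2p_j^2B.
\]
The last two terms sum to at most $1/b$.
\end{proof}

\subsection{Splitting a random set}

The next lemma adapts the passage to a spread link in the proof of the sunflower lemma~\cite{ALWZ}.

\begin{lemma}\label{lem:split}
Suppose $S$ is a random subset of $[k]$. There are maps $U,V$ from subsets of $[k]$ to subsets of $[k]$ with the following properties.
\begin{enumerate}
\item[(a)] If $|S'|\leq b^2$, then $U(S')$ and $V(S')$ partition $S'$. Otherwise both are empty.
\item[(b)] For every fixed $S'$, $\E[B^{|U(S')\cap S|}\ind{|S|\leq b^2}]\leq e$.
\item[(c)] $H(V(S))\leq\E|S|\log(4b^{14})+\log2$.
\end{enumerate}
\end{lemma}

\begin{proof}
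Call a nonempty set $P$ \emph{heavy} if $\Pr[P\subset S,\,|S|\leq b^2]\geq b^{-12|P|}$. For $|S'|\leq b^2$, let $V(S')$ be the union of a maximal family of disjoint heavy subsets of $S'$, and let $U(S')$ be the rest. No subset of $U(S')$ is heavy. So the expectation in (b) is at most
\[
\sum_{P\subset U(S')}B^{|P|}b^{-12|P|}\leq(1+b^{-2})^{b^2}\leq e.
\]
There are at most $b^{14i}$ heavy sets of size $i$. Hence $V$ takes at most $(2b^{14})^i$ values of size $i$. The weights $\frac12(4b^{14})^{-|V|}$ therefore sum to at most one over the values of $V$, which proves (c).
\end{proof}

\subsection{The information about one hyperedge}

We reveal a few hyperedges, as in the pinning method~\cite{Mon}. Generate $x_u$ in two stages. First include each $i\in[m]$ in a set $\cP$ with probability $n^{-1/2}$. Then include each $i\in\cP$ in $x_u$ with probability $p_i\sqrt n$.

Let $\cF_j$ consist of $\cD$ and the pairs $(i,S_i)$ with $i\in\cP$ and $i\prec j$. Apply the chain rule to the hyperedges in $\cP$, and keep only the terms with $j\in x_u$. This gives
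\begin{equation}\label{eq:chain}
I(X_{[k]};Y_u\,|\,\cD,x_u)\geq\sum_jp_jI_j,\qquad I_j=I(S_j;Y_u\,|\,\cF_j,\cP,x_u,\,X_{uj}=1).
\end{equation}
Let $\mu$ be the law of $S_j$ given $\cF_j$. Further conditioning on $(\cP,x_u)$ does not change it. Let $U,V$ be the maps of Lemma~\ref{lem:split} for $\mu$, and set $U_j=U(S_j)$ and $V_j=V(S_j)$.

\begin{lemma}\label{lem:one}
If $j$ is early, then $I_j\geq(g_j/p_j^2)\,\E|U_j|-O(1)$.
\end{lemma}

\begin{proof}
Condition on $X_{uj}=1$. For $w\leq k$, let $K_w=\sum_{i\prec j}X_{wi}X_{ui}$ and $\bar K_w=\sum_{i\succ j}X_{wi}X_{ui}$. Then $A_{wu}=K_w+X_{wj}+\bar K_w$, and $K_w$ is determined by $(\cF_j,x_u)$. Let
\[
\Phi(S)=\prod_{w\in U(S)}r(K_w,Y_{wu}).
\]
The Donsker--Varadhan inequality gives
\begin{equation}\label{eq:dv}
I_j\geq\E\log\Phi(S_j)-\E\log\int\Phi\,d\mu.
\end{equation}

\noindent\textbf{Step 1: The first term.}
Condition on $X_{[k]}$ and $\cF_j$, which determine $U_j$. Then $K_w$ and $\bar K_w$ are independent sums of independent Bernoulli variables, with means
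\[
\alpha_w=\sum_{i\in\cP,\,i\prec j}X_{wi}\,p_i\sqrt n,\qquad\beta_w=\sum_{i\succ j}X_{wi}\,p_i.
\]
Before conditioning, $\alpha_w$ and $\beta_w$ have means $\alpha$ and $\beta$ and variances at most $b^2n^{-1/2}$. Let $\Delta_w$ be the total variation distance between the conditional law of $(K_w,\bar K_w)$ and the law of $(K,\bar K)$. Le Cam's inequality gives $\E\Delta_w\leq n^{-1/5}$, and $\Delta_w$ is independent of $X_{wj}$. Since $\E|U_j|\leq b$, Lemma~\ref{lem:test} yields
\[
\E\log\Phi(S_j)\geq\E|U_j|\cdot\E_1\log r-2bn^{-1/5}\log B\geq\frac{g_j}{p_j^2}\E|U_j|-2.
\]

\noindent\textbf{Step 2: The second term.}
Let $s=\lceil3/\delta\rceil$. Let $\cE$ be the event that
\[
|S_j|\leq b^2,\qquad|\beta_w-\beta|\leq n^{-1/3},\qquad A_{ww'}\leq b^2,\qquad|S_i\cap\Xi_j|\leq s
\]
for all distinct $w,w'\leq k$ and all $i\neq j$. By Bernstein's inequality, the first three conditions fail with probability $n^{-\omega(1)}$. Since $p_je^{a_j}\leq bn^{-\delta}$, the last fails with probability at most $m(2b^2n^{-\delta})^s$. So $\Pr[\cE^c]\leq n^{-1/2}$.

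Draw $S'\sim\mu$, independently of everything else given $\cF_j$, and let $U'=U(S')\subset\Xi_j$. Condition on $X_{[k]}$, $\cF_j$, $(X_{ui})_{i\prec j}$ and $S'$, and suppose $\cE$ holds. The variables $X_{ui}$ with $i\succ j$ are still independent $\mathrm{Ber}(p_i)$.

Call $i\succ j$ \emph{shared} if $|S_i\cap U'|\geq2$. There are at most $b^6$ shared indices, and each covers at most $s$ vertices of $U'$. Condition also on $X_{ui}$ for the shared $i$. The factors of $\Phi(S')$ are now independent. Bound the factor of $w$ by $B$ if $w\in S_j$, or if $w\in S_i$ for a shared $i\in x_u$. For any other $w\in U'$, the law of $\bar K_w$ is within $n^{-1/4}$ of the law of $\bar K$. So its factor has mean at most $1+3/B$, by Lemma~\ref{lem:test}.

Averaging over the shared indices, the conditional mean of $\Phi(S')$ is at most
\[
B^{|U'\cap S_j|}\Big(1+\frac3B\Big)^{b^2}\Big(1+\frac{bB^s}n\Big)^{b^6}\leq2B^{|U'\cap S_j|}.
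\]
Given $\cF_j$, the sets $S_j$ and $S'$ are independent with law $\mu$. Lemma~\ref{lem:split}(b) therefore gives $\E[\mathbf 1_\cE\int\Phi\,d\mu]\leq2e$. Since $\Phi\leq B^{b^2}$, Jensen's inequality gives
\[
\E\log\int\Phi\,d\mu\leq\log(1+2e)+n^{-1/2}b^2\log B=O(1).
\]
Substituting both estimates in \eqref{eq:dv} finishes the proof.
\end{proof}

\subsection{Comparison with a shorter shortlist}

Let $\theta_j\in[0,kp_j]$ be the minimum of $\E|U_j|$ over all orders $\prec$. Let $t_j'=t_j(k,a-\varepsilon L\mathbf 1)$.

\begin{lemma}\label{lem:compare}
$\sum_j(kp_jt_j'-\theta_j)_+=o(R/L)$.
\end{lemma}

\begin{proof}
Let $\Xi'=\Xi^{a-\varepsilon L\mathbf 1}$. Given $X_{[k]}$, $\cD$ and $\cP$, the sets $\Xi_j'$ are independent. Each $\Xi_j'$ contains $S_j$, and contains every other element of $\Xi_j$ independently with probability $e^{-\varepsilon L}$. Let $\Pi=(\cP,(S_i)_{i\in\cP})$ and $\Gamma_j=I(S_j;\Xi_j'\,|\,\cD,\Pi)$.

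For any order, $\cF_j$ is a function of $(\cD,\Pi)$ and determines $\Xi_j$. Hence $\Gamma_j\leq I(S_j;\Xi'_j|\cF_j)$. Now reveal $V_j$, and compare with the set that contains $V_j$ and every other element of $\Xi_j$ with probability $e^{-\varepsilon L}$. By Lemma~\ref{lem:split}(c) and $\Pr[|S_j|>b^2]=n^{-\omega(1)}$,
\[
\Gamma_j\leq H(V_j|\cF_j)+\varepsilon L\,\E|S_j\setminus V_j|\leq O(d_j\log b)+\varepsilon L\,\E|U_j|.
\]
Thus $\varepsilon L\theta_j\geq\Gamma_j-O(d_j\log b)$.

For $T\subset[m]$, conditional independence of the $\Xi_j'$ gives
\[
\sum_{j\in T}\Gamma_j\geq I(X_{[k]};\Xi_T'\,|\,\cD,\Pi)\geq I(X_{[k]};\Xi_T'\,|\,\cD)-n^{-1/2}H(X).
\]
By Lemma~\ref{lem:t}(a) and the monotonicity of $t_j$,
\[
I(X_{[k]};\Xi_T'\,|\,\cD)=G(k,a)-G(k,a-\varepsilon L\mathbf 1_T)\geq\varepsilon L\sum_{j\in T}kp_jt_j'.
\]
Taking $T=\{j:\theta_j<kp_jt_j'\}$, we obtain
\[
\varepsilon L\sum_j(kp_jt_j'-\theta_j)_+\leq n^{-1/2}H(X)+O\Big(\log b\sum_jd_j\Big)=o(R).\qedhere
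\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
The late indices form a final segment of the order, and their $Z_j$ have total mean at most $2b^{-3}$. Hence
\[
\sum_{j\text{ late}}g_j\leq H\Big(\sum_{j\text{ late}}Z_j\Big)=O(b^{-3}\log b)=o(R/n^2).
\]
Since $\theta_j/p_j\leq n$ and $\sum_jp_j=o(R/n)$, \eqref{eq:chain} and Lemma~\ref{lem:one} give
\[
I(X_{[k]};Y_u\,|\,\cD,x_u)\geq\sum_{j\in[m]}\frac{g_j^\prec\,\theta_j}{p_j}-o(R/n)
\]
for every order. The $\theta_j$ do not depend on the order. So by Lemma~\ref{lem:edmonds}(b) we may replace $g_j^\prec$ by $d_jh_j/\binom n2\geq2p_jh_j/n$. The sum is then at least $\frac2n\sum_jh_j\theta_j$. Lemma~\ref{lem:compare} and $h_j\leq L$ complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:log}}\label{app:log}

Write $p=d/n$, $D=mp$ and $I=I_W(\lambda)$. We have $R=(\lambda/\gamma+o(1))n^2$ and $C=(I/2+o(1))n^2$. So the first statement follows from Theorem~\ref{thm:aon}.

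From now on suppose $\gamma I>2\lambda$. Then $Dd=(\lambda+o(1))n$, and $DL=\Theta(n)$ is at most $nI/2$ for large $n$. Fix $\varepsilon\in(0,1/10)$ with $(1-\varepsilon)\gamma I>2\lambda$, and let $k=\lceil(1-\varepsilon)n\rceil$. Let $X'$ be drawn from the law of $X$ given $Y$, independently of $X$ given $Y$. Primes refer to $X'$. The triples $(X,X',Y)$ and $(X',X,Y)$ have the same law. We show that the estimator $X'$ has loss $o(1)$.

\subsection{Two consequences of the mutual information formula}

Choose a function $\varphi(a)$ with finitely many values, depending on $a$ only through $W(\cdot|a)$, such that
\[
\varphi(a)\neq\varphi(0)\text{ for }a\geq1,\qquad H(\varphi(\Poi(\lambda)))\geq0.9I.
\]
To obtain it, group the inputs by their output law, keep sufficiently many classes and merge the rest.

\begin{lemma}\label{lem:conseq}
(a) $\Pr[\varphi(A_{12})\neq\varphi(A_{12}')]=o(1)$.
(b) With $\cB=(X_{[k]},X_{[k]}')$, we have $H(x_n'|\cB)=(1+o(1))DL$.
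\end{lemma}

\begin{proof}
Let $E$ be an independent $\varepsilon$-random set of pairs. Theorem~\ref{thm:mi}, for $W$ followed by erasure, gives $H(X'|E,Y_{E^c})=o(n^2)$. Hence $I(Y_E;X'|X,E,Y_{E^c})=o(n^2)$. The $Y_e$ are independent given $X$, so this quantity is at least $\varepsilon\binom n2I(Y_{12};X'|X)$. By Pinsker's inequality, the law of $Y_{12}$ given $(X,X')$ is within $o(1)$ of $W(\cdot|A_{12})$ in expected total variation. By symmetry the same holds for $W(\cdot|A_{12}')$. Since $W$ is fixed and $A_{12},A_{12}'$ are tight, (a) follows.

Theorem~\ref{thm:mi} for the first $k$ vertices gives $H(X_{[k]}|Y_{[k]})=o(n^2)$. The rows $x_v'$ with $v>k$ are independent of each other and of $(X_{[k]}',Y_{[k]})$. Therefore $\sum_{v>k}I(x_v';\cB)\leq H(X_{[k]}|Y_{[k]})$. By symmetry $I(x_n';\cB)=o(n)$, which proves (b).
\end{proof}

\subsection{Typical properties}

Let $c_0=e^{-\lambda}/4$. For $j\in x_n$, call $w\in S_j\cap[k]$ a \emph{private} vertex of $j$ if $A_{wn}=1$.

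\begin{lemma}\label{lem:typical}
There are constants $M,\zeta,\kappa>0$ such that, for every fixed $\eta>0$, the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] $|S_j|\leq Md$, $|S_i\cap S_j|\leq4$, $|x_v|=(1+o(1))D$ and $A_{vw}\leq L$ for all $i\neq j$ and $v\neq w$.
\item[(b)] If $P\subset S_i\setminus S_j$ and $Q\subset S_j\setminus S_i$ have sizes at least $\eta d/2$, then at least $c_0|P||Q|$ pairs in $P\times Q$ have multiplicity zero.
\item[(c)] If $N\subset[n]$ and $|N|\leq\zeta n$, then at most $n$ hyperedges have $c_0d$ or more vertices in $N$.
\item[(d)] All but $o(D)$ of the $j\in x_n$ have at least $3c_0d$ private vertices.
\item[(e)] Suppose $y\subset[m]$, $|y|\leq(1+\kappa)D$, and $\varphi(|x_w\cap y|)\neq\varphi(A_{wn})$ for at most $\kappa n$ vertices $w\leq k$. Then $|x_n\setminus y|\leq\zeta D/(2M\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
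Part (a) follows from binomial tail bounds, with $M$ large.

For (b), fix $i,j$. Condition on $S_i$, $S_j$ and the rows of $P$, and assume they are consistent with (a). For $v\in Q$, the events $\{A_{vw}=0\}$, $w\in P$, have probabilities $e^{-\lambda}+o(1)$ and covariances $o(1)$. By Chebyshev's inequality, at least $2c_0|P|$ of them occur with probability $1-o(1)$. The rows of $Q$ are independent. So this fails for half of $Q$ with probability at most $2^{|Q|}o(1)^{|Q|/2}=n^{-\omega(1)}$. There are at most $m^24^{Md}=n^{O(1)}$ choices of $(i,j,P,Q)$.

For (c), choose $\zeta$ so small that $\Pr[|S_j\cap N|\geq c_0d]\leq(e\zeta/c_0)^{c_0d}\leq n^{-3}$. The failure probability is then at most $2^n(mn^{-3})^n$.

For (d), given a typical $x_n$, the number of private vertices of $j$ is binomial with mean at least $(3.6-o(1))c_0d$. Apply the Chebyshev and Markov inequalities.

Part (e) is a random coding argument, as in group testing~\cite{SC}. Condition on a typical $x_n$. For a violating $y$, let $T=x_n\cap y$, $V=y\setminus x_n$ and $t=1-|T|/|x_n|$, so that $t\geq\zeta/(3M\lambda)$. Define
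\[
q_w=\Pr\big[\varphi(|x_w\cap y|)=\varphi(A_{wn})\,\big|\,x_w\cap x_n\big].
\]
These variables are iid in $w$ and depend on $y$ only through $(T,|V|)$. Let $r$ be the number of values of $\varphi$. Gibbs' inequality and submodularity give
\[
\E\log\frac1{q_w+\kappa}\geq H(\varphi(A_{wn})\,|\,x_w\cap T)-r\kappa\geq tH(\varphi(A_{wn}))-r\kappa.
\]
There are $e^{o(n)}$ choices of $(T,|V|)$. By Hoeffding's inequality, with probability $1-o(1)$ all of them satisfy
\[
\prod_{w\leq k}(q_w+\kappa)\leq\exp\big(-0.8tIn+(r+1)\kappa n\big).
\]
Given the hyperedges indexed by $x_n$, the probability that $y$ has at most $\kappa n$ disagreements is at most $\kappa^{-\kappa n}\prod_w(q_w+\kappa)$. Also $|V|\leq(t+2\kappa)D$, so the number of choices of $V$ is at most $\exp((t+2\kappa)nI/2+o(n))$. For small $\kappa$, the union bound is $e^{-\Omega(n)}$.
\end{proof}

\subsection{Matching the hyperedges}

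Fix $\eta>0$. Call $(j,j')$ a \emph{link} if $|S_j\cap S_{j'}'|>\eta d$. Let $\cE_0$ be the event that (a) and (b) of Lemma~\ref{lem:typical} hold for both $X$ and $X'$. Constants in $O(\eta)$ do not depend on $\eta$.

\begin{lemma}\label{lem:links}
$\E\big[\mathbf 1_{\cE_0}\sum_{(j,j')\text{ link}}|S_j\cap S_{j'}'|\big]\geq(1-O(\eta)-o(1))md$.
\end{lemma}

\begin{proof}
Let $\delta=\min(\kappa/(5M\lambda),\,c_0/(2M))$. Obtain $x^\circ$ from $x_n$ by deleting each element independently with probability $\delta$. Since $H(x^\circ)=(1-\delta+o(1))DL$, Lemma~\ref{lem:conseq}(b) gives
\begin{equation}\label{eq:lowerent}
H(x_n'\,|\,\cB,x^\circ)\geq(\delta-o(1))DL.
\end{equation}

\noindent\textbf{Step 1: Describing $x_n'$ given $(\cB,x^\circ)$.}
Let $\cE\subset\cE_0$ be the event that Lemma~\ref{lem:typical} holds for $X$ and $X'$, that $|x_n\setminus x^\circ|\leq2\delta D$, and that $\varphi(A_{wn})\neq\varphi(A_{wn}')$ for only $o(n)$ vertices $w$. By Lemma~\ref{lem:conseq}(a), $\Pr[\cE]=1-o(1)$. Off $\cE$ we describe $x_n'$ directly, at expected cost $o(DL)$.

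On $\cE$, the vector $(\varphi(|x_w\cap x^\circ|))_{w\leq k}$ is within Hamming distance $\kappa n/2$ of $(\varphi(A_{wn}'))_{w\leq k}$. Take the first $y$ with $|y|\leq(1+\kappa)D$ such that $(\varphi(|x_w'\cap y|))_{w\leq k}$ is within $\kappa n/2$ of the former vector. This $y$ is a function of $(\cB,x^\circ)$. By Lemma~\ref{lem:typical}(e) for $X'$, we have $|x_n'\setminus y|\leq\zeta D/(2M\lambda)$. Describe $\hat y=y\cap x_n'$ using $O(D)$ nats.

Next let
\[
N=\{w\leq k:\ x_w\cap x^\circ\neq\emptyset,\ x_w'\cap\hat y=\emptyset\}.
\]
All but $o(n)$ vertices of $N$ lie in some $S_{j'}'$ with $j'\in x_n'\setminus\hat y$. So $|N|\leq\zeta n$. By Lemma~\ref{lem:typical}(c), the list $\mathcal L=\{j':|S_{j'}'\cap N|\geq c_0d\}$ has at most $n$ elements. Describe $x_n'\cap\mathcal L$ using $O(D\log(n/D))=o(DL)$ nats. Finally describe $Q=x_n'\setminus(\hat y\cup\mathcal L)$ using $|Q|L+O(D)$ nats, with the code for a $p$-random subset of $[m]$. Comparing with \eqref{eq:lowerent},
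\begin{equation}\label{eq:Q}
\E[\mathbf 1_\cE|Q|]\geq(\delta-o(1))D.
\end{equation}

\noindent\textbf{Step 2: Bounding $|Q|$.}
Call $j'\in x_n'$ \emph{damaged} if at least $c_0d$ vertices $w\in S_{j'}'\cap[k]$ have $A_{wn}\geq1$ and $x_w\cap x^\circ=\emptyset$. Consider private vertices with respect to $X'$. Different $j'$ have disjoint sets of private vertices. So on $\cE$, all but $o(D)$ of the $j'\in x_n'$ have at least $2c_0d$ private vertices with $A_{wn}\geq1$. If $j'\in Q$, then fewer than $c_0d$ of these lie in $N$, and the others satisfy $x_w\cap x^\circ=\emptyset$. Thus all but $o(D)$ elements of $Q$ are damaged.

Condition on $(X,X')\in\cE_0$ and fix $j'\in x_n'$. Assign each $w\in S_{j'}'\cap[k]$ with $A_{wn}\geq1$ to the least index in $x_w\cap x_n$. If $j'$ is damaged, then at least $c_0d$ vertices are assigned to deleted indices. Let $\nu_{j'}$ be the number of $j\in x_n$ linked to $j'$. The probability that one of these is deleted is at most $\delta\nu_{j'}$. The number of vertices assigned to deleted unlinked indices has mean at most $\delta Md\leq c_0d/2$ and variance at most $\delta\eta Md^2$. By Chebyshev's inequality,
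\[
\Pr[j'\text{ is damaged}\,|\,X,X']\leq\delta\nu_{j'}+4\delta\eta M/c_0^2.
\]
With \eqref{eq:Q}, this gives $\E[\mathbf 1_{\cE_0}\sum_{j'\in x_n'}\nu_{j'}]\geq(1-O(\eta)-o(1))D$. The sum counts the links with $n\in S_j\cap S_{j'}'$. By symmetry the same bound holds for every vertex, and we add these $n$ bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
On $\cE_0$, every hyperedge is in at most $2M/\eta$ links, by Lemma~\ref{lem:typical}(a). If $j'$ is in two links, then by Lemma~\ref{lem:typical}(b) the set $S_{j'}'$ contains at least $c_0\eta^2d^2/4$ pairs $e$ with $A_e=0$. By Lemma~\ref{lem:conseq}(a) and Cauchy--Schwarz,
\[
\E\sum_eA_e'\ind{A_e=0}=o(n^2)=o(md^2).
\]
So the expected number of such $j'$ is $o(m)$. The same holds with $X$ and $X'$ exchanged.

Discard all links that share a hyperedge with another link. This changes the expectation in Lemma~\ref{lem:links} by $o(md)$. The remaining links form a matching, which we extend to a permutation $\sigma$. Then
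\[
\E\sum_j|S_{\sigma(j)}'\,\Delta\,S_j|=2md-2\E\sum_j|S_{\sigma(j)}'\cap S_j|\leq(O(\eta)+o(1))md.
\]
Since $\eta$ is arbitrary, $X'$ has loss $o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rig}}\label{app:rig}

Write $p=d/n$, $D=mp$ and $\gamma=d/L$. By passing to subsequences, we may assume that $\gamma$ converges or tends to infinity.

\subsection{Logarithmic size}

Suppose $\gamma$ converges. Then so does $\lambda$, and we use the same letters for the limits. We have $\gamma H_B(e^{-\lambda})>2\lambda$ if $\alpha<1$, and the reverse inequality if $\alpha>1$. So Theorem~\ref{thm:log} gives both statements about the loss. It remains to recover most hyperedges exactly when $\alpha<1$.

Let $\rho=1-e^{-\lambda}$. Since $\rho\leq\lambda$ and $1-\rho\leq\log(1/\rho)$, we have $H_B(\rho)\leq2\lambda\log(1/\rho)$. Hence $\gamma\log(1/\rho)>1$.

Fix $j$. Condition on $S_j$ and on the rows of its vertices. With probability $1-o(1)$, we have $|S_j|=(1+o(1))d$ and these rows are consistent with Lemma~\ref{lem:typical}(a). Only $O(d^2L)$ other hyperedges then meet $S_j$ in two or more vertices. A given $v\notin S_j$ lies in two of them with probability $n^{-2+o(1)}$. Otherwise they join $v$ to at most four vertices of $S_j$. The remaining hyperedges join $v$ to the vertices of $S_j$ independently, each with probability at most $\rho+o(1)$.

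For a small constant $\eta$, it follows that $v$ is adjacent to all but $\eta d$ vertices of $S_j$ with probability $o(1/n)$. So in expectation, all but $o(m)$ hyperedges of $X$ have no such outside vertex. The same holds for the posterior sample $X'$.

By Appendix~\ref{app:log}, the best $\sigma$ has $|S_{\sigma(j)}'\,\Delta\,S_j|\leq\eta d$ for all but $o(m)$ indices, in expectation. Both sets are cliques of $Y$. If neither has an outside vertex as above, each contains the other. Thus $S_{\sigma(j)}'=S_j$ for all but $o(m)$ indices.

\subsection{Superlogarithmic size}

Suppose $\gamma\to\infty$. Then $\lambda^*=\log\gamma+O(1)$ and $\lambda=(\alpha+o(1))\log\gamma$. If $\alpha>1$, then
\[
I(X;Y)\leq\binom n2H_B(e^{-\lambda})=o(\lambda n^2/\gamma)=o(mdL).
\]
Lemma~\ref{lem:hidden} with $q=\sqrt p$ shows that $[m]$ is hidden.

Suppose $\alpha<1$. Let $\beta=\min(1-\alpha,c)/5$ and $s=\lceil d\gamma^{-\beta}\rceil$. Let $p'=-\log(1-p)$ and $\Lambda=(\alpha+\beta)\log\gamma$, so that $e^\Lambda\leq\gamma^{1-4\beta}$. By binomial tail bounds, with probability $1-o(1)$,
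\begin{equation}\label{eq:typ}
|S_j|=(1+o(1))d,\qquad|S_i\cap S_j|\leq d\gamma^{-2\beta},\qquad p'|x_w|\leq\Lambda,\qquad|x_w\cap x_{w'}|\leq L^2
\end{equation}
for all $i\neq j$ and $w\neq w'$.

\begin{lemma}\label{lem:cover}
Suppose $s\leq|P|\leq2d$, and fix rows $(x_w)_{w\in P}$ satisfying the last two bounds in \eqref{eq:typ}. Suppose each set $O_i=\{w\in P:i\in x_w\}$ has size at most $5|P|\gamma^{-\beta}$. For large $n$, a $p$-random subset of $[m]$ meets all of these rows with probability at most $n^{-10}$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $d\leq n^{1/4}$.}
At most $4d^2L^2$ indices have $|O_i|\geq2$. The random set contains fifty or more of them with probability at most $n^{-12}$. Otherwise those it contains meet at most half of the rows. Each remaining row is missed independently with probability at least $e^{-\Lambda}$. Since $|P|e^{-\Lambda}\geq L\gamma^{3\beta}$, the probability that none is missed is $n^{-\omega(1)}$.

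\textbf{Case 2: $d>n^{1/4}$.}
Give each index an exponential clock of rate one. The random set consists of the indices that ring by time $p'$. For $O\subset P$, the process
\[
M_t(O)=\sum_{w\in O}e^{t|x_w|}\ind{\text{no index of }x_w\text{ has rung by time }t}
\]
is a martingale starting at $|O|$. Let $r=\lceil20L\rceil$. In the expansion of $\E M_{p'}(O)^r$, a tuple with $i$ distinct vertices contributes at most $e^{\Lambda(r-i)+p'r^2L^2}\leq2e^{\Lambda(r-i)}$. Hence
\[
\E M_{p'}(O)^r\leq2(|O|+re^\Lambda)^r.
\]
Note that $re^\Lambda\leq|P|\gamma^{-\beta}$. By Doob's inequality and a union bound, with probability at least $1-n^{-16}$,
\[
M_t(P)\leq6|P|\quad\text{and}\quad M_t(O_i)\leq J:=17|P|\gamma^{-\beta}\qquad\text{for all }i\text{ and }t\leq p'.
\]

Stop the process when one of these bounds first fails. When clock $i$ rings, $M_t(P)$ drops by $M_t(O_i)$. Let $\theta=1/(12J\Lambda)$. Before stopping, the drift of $e^{-\theta M_t(P)}$ divided by its value is
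\[
\sum_i\big(e^{\theta M_t(O_i)}-1-\theta M_t(O_i)\big)\leq\theta^2J\sum_iM_t(O_i)\leq\frac{6\theta^2J|P|\Lambda}{p'}.
\]
So the probability that $M_{p'}(P)=0$ without stopping is at most
\[
\exp(-\theta|P|+6\theta^2J|P|\Lambda)=\exp\big(-\gamma^\beta/(408\Lambda)\big)=n^{-\omega(1)}.\qedhere
\]
\end{proof}

Let $j\in\{0,\dots,m\}$ and let $P,P'$ be disjoint sets of vertices. Call $(j,P,P')$ \emph{bad} if the rows $(x_w\setminus\{j\})_{w\in P}$ satisfy the hypotheses of Lemma~\ref{lem:cover} and each of them meets $x_v$ for every $v\in P'$. This event has probability at most $n^{-10|P'|}$, and for $j\geq1$ it is independent of $S_j$. By a union bound, with probability $1-o(1)$ there is no bad triple of either of the following types:
\begin{enumerate}
\item[(i)] $|P|=|P'|$;
\item[(ii)] $j\geq1$, $P\subset S_j$, $P'\neq\emptyset$ and $|S_j\setminus P|\leq|P'|$.
\end{enumerate}
Assume this and \eqref{eq:typ}, and let $Q$ be a clique of $Y$ with $|Q|\geq d/2$.

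Some $j$ has $|Q\cap S_j|\geq s$. Otherwise two disjoint subsets of $Q$ of size $\lfloor d/4\rfloor$ give a bad triple of type (i) with $j=0$. For any such $j$, we have $|Q\setminus S_j|<s$. Otherwise subsets of size $s$ of $Q\cap S_j$ and of $Q\setminus S_j$ give a bad triple of type (i). Finally, either $Q=S_j$ or $|Q|<|S_j|$. Otherwise $(j,Q\cap S_j,Q\setminus S_j)$ is a bad triple of type (ii).

It follows that the hyperedges are exactly the cliques of size at least $0.9d$ that are larger than every other clique sharing at least $d/2$ vertices with them. The estimator outputs these cliques if there are $m$ of them and all have size at most $2d$, and outputs empty sets otherwise. It is correct with probability $1-o(1)$, and its loss is $o(1)$. This completes the proof of Theorem~\ref{thm:rig}.

\end{document}
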